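\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[numbers]{natbib}
\usepackage{enumitem}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,hypertexnames=false]{hyperref}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\din}{d_{\mathrm{in}}}
\newcommand{\dout}{d_{\mathrm{out}}}
\newcommand{\dags}{\mathcal{G}_p(\din,\dout)}
\newcommand{\classes}{\mathcal{C}_p(\din,\dout)}
\newcommand{\nb}{\mathcal{N}_{\mathrm{ads}}}
\newcommand{\Pa}{\mathrm{Pa}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\RSS}{\mathrm{RSS}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\newcommand{\lazy}{\mathbf{P}_{\mathrm{lazy}}}
\newcommand{\vmin}{\underline{\nu}}
\newcommand{\vmax}{\overline{\nu}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
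\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{A short proof of rapid mixing for Bayesian learning of high-dimensional DAG equivalence classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhou and Chang proved that RW-GES, a Metropolis--Hastings sampler on sparse Markov equivalence classes, mixes in polynomial time in high dimensions. We give a short, self-contained proof of their theorem, under weaker assumptions and with an explicit constant. The main observation is that their bound on the degrees of all minimal I-maps forces the true covariance matrix to be block diagonal with small blocks. An edge between blocks can always be deleted with a gain in score, and within a block the degree constraints cannot be violated. This removes the need for swap moves, the pigeonhole argument and the theory of nodewise variable selection. A single sum-of-squares estimate replaces the flow argument for the spectral gap. We also prove, in half a page, the theorem of Chickering on which the original proof depends.
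\medskip\\
\textit{Keywords:} greedy equivalence search (GES); Meek's conjecture; minimal I-map; partial correlation; rapid mixing; spectral gap.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Sampling equivalence classes of Gaussian DAG models}
A directed acyclic graph (DAG) on $p$ nodes specifies conditional independence relations among $p$ variables. DAGs that specify the same relations are called Markov equivalent, and Gaussian observational data identify the true DAG only up to this equivalence. Bayesian structure learning therefore leads to a posterior distribution on equivalence classes. There are far too many classes to enumerate, so the posterior is explored by a Markov chain, and one wants to know how long the chain must run.

\citet{zc} answered this question for a random walk Metropolis--Hastings (MH) algorithm that they named RW-GES. Their main result, Theorem~6 of~\citep{zc}, concerns a search over graphs of degree at most $t_0\log_2p$. Under assumptions recalled in Section~\ref{sec:setup}, it states that with probability at least $1-3p^{-1}$ the lazy sampler satisfies
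\begin{equation}\label{eq:goal}
\Tmix\le C\,t_0\,p^{t_0+2}(\log p)\log(4/\pi_{\min}),
\end{equation}
where $\pi_{\min}$ is the least posterior probability of a class and $C$ is universal. Our purpose is to prove~\eqref{eq:goal} more simply.

\subsection{Existing proofs and related work}
The moves of RW-GES come from the greedy equivalence search (GES) of \citet{meek} and \citet{chick02}. For fixed $p$, Chickering showed that the score asymptotically has no spurious local maximum, by proving Meek's conjecture on transformations between nested DAG models. \citet{nandy} extended the consistency of GES to high dimensions by expressing score differences through partial correlations. They did not constrain the search, but assumed a bound on the output of its forward phase. For variable selection, \citet{ywj} deduced rapid mixing from unimodality of the posterior, using the path method of \citet{sinclair}.

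The proof in~\citep{zc} combines these lines of work. Its central difficulty is that a useful edge may be impossible to add because of a degree constraint. In-degree constraints are handled by swap moves, which are analyzed by extending the theory of~\citep{ywj} under eigenvalue conditions. Out-degree constraints are handled by a repeated pigeonhole argument. This gives a path to the minimal I-map of each ordering, and Chickering's theorem continues the path to the true class. A weighted multicommodity flow then bounds the spectral gap. The Markov chain step has since been developed by \citet{zs} and \citet{cz}, who take unimodality as a hypothesis. We know of no other proof of the structure learning theorem.

\subsection{Overview of the paper}
Section~\ref{sec:mix} bounds the mixing time for a unimodal target. The proof compares each state with one better neighbor and uses no paths between pairs of states.

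Section~\ref{sec:graph} contains the main simplification. Let $d^*$ be the largest degree in any minimal I-map of the true distribution; the assumptions of~\citep{zc} make both degree constraints at least $d^*$. We show that every connected component of the true DAG has at most $d^*+1$ nodes. Once the edges between components have been deleted, no useful addition is ever blocked, and the argument for unconstrained GES applies.

Only single additions and deletions then have to be scored. Section~\ref{sec:high} does this with one normal and two chi-squared variables per move, and a union bound. Section~\ref{sec:main} deduces~\eqref{eq:goal} with $C=24$, together with the strong selection consistency of~\citep[Theorem~5]{zc}. Section~\ref{sec:disc} discusses the scope of the result.

The proofs are collected in the supplement. They use no result of~\citep{zc} or~\citep{chick02}. Beyond elementary normal theory, we quote only the spectral bound~\eqref{eq:gap}, the two textbook facts on DAGs in Section~\ref{sec:notation}, and the tail bounds~\eqref{eq:tails}.

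\section{A mixing time bound for unimodal targets}\label{sec:mix}

\subsection{A general setup}
Let $\pi>0$ be a probability distribution on a finite set $\Theta$. Suppose that $\Theta$ is contained in the vertex set of a finite undirected graph without loops, and let $\cN(\theta)$ be the set of neighbors of $\theta$. The random walk MH algorithm proposes a uniform neighbor and rejects proposals outside $\Theta$. Its transition probabilities are
\begin{equation}\label{eq:mh}
\bP(\theta,\eta)=\min\left\{\frac1{|\cN(\theta)|},\ \frac{\pi(\eta)}{\pi(\theta)\,|\cN(\eta)|}\right\},\qquad \eta\in\cN(\theta)\cap\Theta,
\end{equation}
with the remaining mass placed at $\theta$. The chain is reversible with respect to $\pi$. Put $\lazy=(\bP+\mathbf I)/2$, and let $\Tmix(\lazy)$ be the first time at which the lazy chain is within total variation distance $1/4$ of $\pi$ from every initial state.

For any irreducible reversible $\bP$, with $\pi_{\min}=\min_\theta\pi(\theta)$,
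\begin{equation}\label{eq:gap}
\Tmix(\lazy)\le\frac{2\log(4/\pi_{\min})}{\mathrm{Gap}(\bP)},\qquad
\mathrm{Gap}(\bP)=\min_{f\text{ nonconstant}}\frac{\mathcal D(f)}{\mathrm{Var}_\pi(f)}.
\end{equation}
Here $\mathcal D(f)=\sum_{\{\theta,\eta\}}\pi(\theta)\bP(\theta,\eta)\{f(\theta)-f(\eta)\}^2$, summed over unordered pairs; see~\citep[Proposition~1]{sinclair} or~\citep[Chapters~12 and~13]{lp}.

\subsection{A one-step comparison}
The following is the unimodality condition of~\citep{zc}, with a factor of $4$ to spare.

\begin{condition}\label{cond}
There are $\theta^*\in\Theta$, $M\ge1$ and $R\ge4M$ such that (i) $|\cN(\theta)|\le M$ for all $\theta\in\Theta$, and (ii) each $\theta\in\Theta\setminus\{\theta^*\}$ has a neighbor $g(\theta)\in\Theta$ with $\pi(g(\theta))\ge R\,\pi(\theta)$.
\end{condition}

\begin{theorem}\label{th:mix}
Under Condition~\ref{cond}, $\theta^*$ is the only local maximum of $\pi$, and
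\[
\pi(\theta^*)\ge1-M/R,\qquad \Tmix(\lazy)\le8M\log(4/\pi_{\min}).
\]
\end{theorem}
\begin{proof}
Given in Supplement~\ref{supp:mix}.
\end{proof}

\begin{remark}
Bounds of this order are proved by flows in~\citep{zc,cz}. Our argument is a Hardy-type inequality on the tree defined by $g$. For earlier use of discrete Hardy inequalities to bound spectral gaps, see \citet{miclo}.
\end{remark}

\section{The RW-GES sampler and its improving moves}\label{sec:graph}

\subsection{Notation and terminology}\label{sec:notation}
All DAGs have node set $[p]=\{1,\dots,p\}$. We write $\Pa_j(G)$ for the parents of $j$ and $\An_G(A)$ for the ancestors of a set $A$. Every node counts as its own ancestor and descendant. The skeleton of $G$ is its underlying undirected graph, and a v-structure is an induced subgraph $i\to j\leftarrow k$. The moral graph is obtained from the skeleton by joining any two nodes with a common child. An edge $k\to j$ is covered if $\Pa_j(G)=\Pa_k(G)\cup\{k\}$. The equivalence class $[G]$ consists of the DAGs with the same d-separations as $G$. We use two standard facts.

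\begin{enumerate}[label=(G\arabic*)]
\item\label{G:moral} For disjoint $A,B,S$, the set $S$ d-separates $A$ from $B$ in $G$ if and only if it separates them in the moral graph of the subgraph induced by $\An_G(A\cup B\cup S)$~\citep[Proposition~3.25]{lauritzen}. In particular, adding an edge creates no d-separation, and the parents of a node d-separate it from its other non-descendants.
\item\label{G:vp} The class $[G]$ determines, and is determined by, the skeleton and the v-structures of $G$~\citep{vp}. In particular, reversing a covered edge gives an equivalent DAG~\citep[Lemma~1]{chick95}.
\end{enumerate}

Let $\sX\sim N_p(0,\Sigma^*)$, with $\Sigma^*$ positive definite, be perfectly Markovian with respect to a DAG $G^*$. This means that its conditional independences are exactly the d-separations of $G^*$. Put $\cE^*=[G^*]$. For $j\ne k$ and $S\subseteq[p]\setminus\{j,k\}$, let $\rho_{jk|S}$ be the partial correlation of $\sX_j$ and $\sX_k$ given $\sX_S$.

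For an ordering $\sigma$ of $[p]$, the minimal I-map $G^*_\sigma$ contains $k\to j$ if and only if $k$ precedes $j$ and $\rho_{jk|S}\ne0$, where $S$ consists of the other predecessors of $j$. As in~\citep{zc},
\[
d^*=\max_\sigma\max_j\ \{\text{number of parents and children of $j$ in }G^*_\sigma\}.
\]

\subsection{Search space and neighborhoods}
For $\din,\dout\in[p]$, let $\dags$ be the set of DAGs with all in-degrees at most $\din$ and all out-degrees at most $\dout$. The search space is
\[
\classes=\{[G]\colon G\in\dags\}.
\]
The neighborhood $\nb(\cE)$ consists of the classes of all DAGs that arise from some $G\in\cE$ by adding an edge, deleting an edge, or swapping one parent of a node for a new one. Each move can be undone and changes the skeleton, so $\nb$ defines an undirected graph without loops. RW-GES is the chain~\eqref{eq:mh} with $\Theta=\classes$ and $\cN=\nb$.

\begin{lemma}\label{lm:nb}
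Let $D=\din+\dout$. Every $\cE\in\classes$ satisfies $|\nb(\cE)|\le p^2(D+1)2^D$.
\end{lemma}
\begin{proof}
Given in Supplement~\ref{supp:nb}. The count follows~\citep[Lemma~1]{zc}, but the characteristic imsets of \citet{hls} let us treat all three moves at once.
\end{proof}

\subsection{Block structure of the true model}
The quantity $d^*$ can be large even when $G^*$ is very sparse.

\begin{example}\label{ex:chain}
Let $G^*$ be the chain $1\to2\to\cdots\to p$ and let $\sigma=(1,p,p-1,\dots,2)$. The nodes $j+1,\dots,p$ do not block the path from $1$ to $j$. Hence $1\to j\in G^*_\sigma$ for every $j\ge2$, and $d^*=p-1$.
\end{example}

The same happens in every connected model. Define the covariance graph by joining $j\ne k$ when $\Sigma^*_{jk}\ne0$, and call its connected components \emph{blocks}. Adjacent nodes of $G^*$ are correlated and different components of $G^*$ are independent, so the blocks are also the connected components of $G^*$. Independence of the blocks gives
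\begin{equation}\label{eq:cross}
\rho_{jk|S}=0\quad\text{for every $S$, if $j$ and $k$ lie in different blocks.}
\end{equation}

\begin{lemma}\label{lm:block}
The largest block has exactly $d^*+1$ nodes.
\end{lemma}
\begin{proof}
Given in Supplement~\ref{supp:block}.
\end{proof}

\begin{remark}
Block diagonal covariance matrices appear in~\citep[Supplement~H.2]{zc} as examples satisfying the assumptions of that paper. Lemma~\ref{lm:block} shows that all examples have this form.
\end{remark}

\subsection{Construction of improving moves}
We need the following form of Meek's conjecture, first proved in~\citep[Theorem~4]{chick02}.

\begin{lemma}\label{lm:meek}
Let $G,H$ be DAGs, with nodes labeled so that $1,\dots,p$ is a topological ordering of $H$. Suppose that
\begin{equation}\label{eq:list}
\Pa_j(H)\text{ d-separates $j$ from }[j-1]\setminus\Pa_j(H)\text{ in $G$, for every }j.
\end{equation}
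Then there is a finite sequence of DAGs from $G$ to $H$ in which each step adds an edge or reverses a covered edge.
\end{lemma}
\begin{proof}
Given in Supplement~\ref{supp:meek}. The choice of the edge to reverse is adapted from~\citep{chick02}; see \citet{pena} for related procedures that cover and reverse edges to reach a given ordering. The verification is short because we track only the $p$ statements~\eqref{eq:list}, and read them in moral graphs.
\end{proof}

Lemmas~\ref{lm:block} and~\ref{lm:meek} show that every wrong class has a correct single-edge move within the search space.

\begin{theorem}\label{th:move}
Assume $d^*\le\min\{\din,\dout\}$. Then $\cE^*\in\classes$. For every other $\cE\in\classes$, there are $G,G'\in\dags$ that differ in exactly one edge $k\to j$, such that $G\in\cE$ and one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $G'=G\cup\{k\to j\}$ and $\rho_{jk|\Pa_j(G)}\ne0$.
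\item $G'=G\setminus\{k\to j\}$ and $\rho_{jk|\Pa_j(G')}=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Given in Supplement~\ref{supp:move}. Its second and third cases are the forward and backward arguments of~\citep[Lemmas~9 and~10]{chick02}.
\end{proof}

\section{High-dimensional consistency of the empirical Bayes score}\label{sec:high}

\subsection{Model and posterior distribution}
Let the rows of the $n\times p$ matrix $X$ be independent copies of $\sX$. Let $\RSS_j(S)$ be the squared distance from the column $X_j$ to the span of the columns $X_S$. The empirical Bayes model of~\citep{zc}, which builds on \citet{lee}, has hyperparameters $\alpha\in(0,1)$, $\gamma,c_1>0$ and $\kappa,c_2\ge0$. Its score is $\psi(G)=\sum_j\psi_j(\Pa_j(G))$, where
\begin{equation}\label{eq:score}
\psi_j(S)=-L|S|-\frac{\alpha n+\kappa}2\log\RSS_j(S),\qquad L=\log\bigl(c_1p^{c_2}\sqrt{1+\alpha/\gamma}\bigr).
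\end{equation}
We take $n>\din+\dout$, which holds eventually under the assumptions below. All scores that occur are then almost surely finite. The target of RW-GES is
\[
\pi_n([G])\propto e^{\psi(G)},\qquad [G]\in\classes.
\]
It is well defined by the following fact, also noted in~\citep[Lemma~3]{zc}.

\begin{lemma}\label{lm:equiv}
The score $\psi$ is constant on each class in $\classes$.
\end{lemma}
\begin{proof}
Given in Supplement~\ref{supp:equiv}.
\end{proof}

\subsection{High-dimensional setup}\label{sec:setup}
Let $p=p(n)\to\infty$. The true model, the degree constraints and the hyperparameters may depend on $n$. We fix constants $t_0>0$ and $t>t_0+2$ and assume the following.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H:deg} $d^*\le\min\{\din,\dout\}$, \ $\din+\dout\le t_0\log_2p$, \ and \ $\din\log p=o(n)$.
\item\label{H:prior} $\kappa\le n$, \ $1\le c_1\sqrt{1+\alpha/\gamma}\le p$, \ and \ $c_2\ge(\alpha+1)(4\din+6)+t$.
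\item\label{H:signal} If $|S|<\din$ and $\rho_{jk|S}\ne0$, then $\rho_{jk|S}^2\ge20c_2\log p/(\alpha n)$.
\end{enumerate}

\begin{remark}\label{rm:compare}
These assumptions follow from those of~\citep[Theorems~5 and~6]{zc}. That paper assumes \ref{H:deg} and~\ref{H:prior} with the stronger requirements $t>t_0+3$ and $\dout\ge d^*\din+1$. It also assumes a further lower bound on $\din$, an eigenvalue condition
\[
0<\frac{\vmin}{(1-\delta_0)^2}\le\lambda_{\min}(\Sigma^*)\le\lambda_{\max}(\Sigma^*)\le\frac{\vmax}{(1+\delta_0)^2}\qquad(\delta_0>0),
\]
and the strong beta-min condition. The last says that, for every ordering, each nonzero coefficient $\beta$ in the population regression of a variable on its predecessors satisfies
\begin{equation}\label{eq:betamin}
\beta^2\ge5(C_\beta+4c_2)\frac{\vmax^2\log p}{\alpha\,\vmin^2n},\qquad C_\beta\ge8t/3.
\end{equation}
To deduce~\ref{H:signal}, let $\rho=\rho_{jk|S}\ne0$, and let $v_j,v_k$ be the conditional variances of $\sX_j,\sX_k$ given $\sX_S$. By symmetry we may assume $v_j\le v_k$. In an ordering that begins with $S$, then $k$, then $j$, the coefficient of $\sX_k$ in the regression for $\sX_j$ is $\beta=\rho\sqrt{v_j/v_k}\ne0$. Thus $\rho^2\ge\beta^2$, and~\eqref{eq:betamin} gives~\ref{H:signal} because $\vmax\ge\vmin$.
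\end{remark}

\subsection{Uniform local consistency}
The score decides every single-edge move correctly, with margin $t\log p$. Viewing such a move as a test of a partial correlation is an idea we take from \citet{nandy}.

\begin{theorem}\label{th:local}
Assume \ref{H:deg}--\ref{H:signal}. For all large $n$, with probability at least $1-p^{-1}$, every triple $(j,k,S)$ with $j\ne k$, $S\subseteq[p]\setminus\{j,k\}$ and $|S|<\din$ satisfies
\[
\psi_j(S\cup\{k\})-\psi_j(S)\
\begin{cases}
\le-t\log p,&\text{if }\rho_{jk|S}=0,\\
\ge t\log p,&\text{if }\rho_{jk|S}\ne0.
\end{cases}
\]
\end{theorem}
\begin{proof}
Given in Supplement~\ref{supp:local}.
\end{proof}

\section{Rapid mixing of the RW-GES sampler}\label{sec:main}
Lemma~\ref{lm:nb} gives part (i) of Condition~\ref{cond}, and Theorems~\ref{th:move} and~\ref{th:local} give part (ii). This yields the main result, which by Remark~\ref{rm:compare} contains Theorems~5 and~6 of~\citep{zc}.

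\begin{theorem}\label{th:main}
Assume \ref{H:deg}--\ref{H:signal}. Let $\bP$ be the transition matrix of RW-GES and let $\pi_{\min}$ be the minimum of $\pi_n$ on $\classes$. For all large $n$, the following hold with probability at least $1-p^{-1}$.
\begin{enumerate}[label=(\roman*)]
\item $\Tmix(\lazy)\le24\,t_0\,p^{t_0+2}(\log p)\log(4/\pi_{\min})$.
\item $\pi_n(\cE^*)\ge1-3t_0\,p^{-(t-t_0-2)}\log p\ge1-p^{-(t-t_0-3)}$.
\item $\cE^*$ is the only local maximum of $\pi_n$, so greedy search reaches it from every initial state.
\end{enumerate}
The conclusions remain true if swap moves are omitted, or if proposals are drawn only from neighbors in $\classes$.
\end{theorem}
\begin{proof}
Given in Supplement~\ref{supp:main}.
\end{proof}

\begin{corollary}\label{cor:pimin}
Let $K=\lambda_{\max}(\Sigma^*)/\lambda_{\min}(\Sigma^*)$. The event in Theorem~\ref{th:main} can be chosen so that, in addition,
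\[
\log\frac{\pi_n(\cE^*)}{\pi_{\min}}\le p\,\din L+\frac{p(\alpha n+\kappa)}2\log(2K).
\]
\end{corollary}
\begin{proof}
Given in Supplement~\ref{supp:pimin}.
\end{proof}

\begin{remark}
This recovers the bound in~\citep[Corollary~4]{zc}, since $K\le\vmax/\vmin$ there. As $L\le(c_2+1)\log p$, the mixing time is polynomial in $n$ and $p$ whenever $c_2$ and $\log K$ are. Under the assumptions of~\citep{zc} this is automatic if $G^*$ has an edge: the inequality $\beta^2\le\rho^2<1$ of Remark~\ref{rm:compare} and~\eqref{eq:betamin} then force $c_2K^2\le n$.
\end{remark}

\section{Discussion}\label{sec:disc}

\subsection{On the degree assumption}
The assumptions of~\citep{zc} imply $(d^*)^2\le t_0\log_2p$. By Lemma~\ref{lm:block}, they cover only true DAGs whose components have $O(\sqrt{\log p})$ nodes. Theorem~\ref{th:main} permits $\din=\dout=d^*$, and hence components of order $\log p$, but large connected models remain outside both results. A natural weaker assumption would bound only the in-degrees of the minimal I-maps. These are at most $2$ in Example~\ref{ex:chain}. Our argument does not cover that setting.

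\subsection{Other uses of the original methods}
The tools of~\citep{zc} also give results on informed proposals, sub-Gaussian data and DAG selection with a known ordering, which we have not reproved. In the last problem only one minimal I-map is assumed sparse, so the blocks need not be small. The swap moves and the pigeonhole lemma of~\citep{zc} keep their role there.

\section*{Supplementary material}
Part A lists the notation. Parts B, C, D and E contain the proofs for Sections~\ref{sec:mix}, \ref{sec:graph}, \ref{sec:high} and~\ref{sec:main}, respectively.

\appendix
\numberwithin{equation}{section}

\section{Notation}
\begin{center}
\begin{tabular}{|l|l|}
\hline
\textbf{Symbol} & \textbf{Meaning}\\ \hline
$\Pa_j(G)$, $\An_G(A)$, $[G]$ & parents, ancestors, equivalence class\\
$\dags$, $\classes$ & degree-constrained DAGs and their classes\\
$\nb(\cE)$ & classes one addition, deletion or swap away from $\cE$\\
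$\Sigma^*$, $G^*$, $\cE^*$ & covariance, DAG and class that generate the data\\
$\rho_{jk|S}$ & population partial correlation\\
$G^*_\sigma$, $d^*$ & minimal I-map, and largest degree over all orderings\\
$\RSS_j(S)$, $\psi_j(S)$, $L$ & residual sum of squares, local score, penalty per edge\\ \hline
\end{tabular}
\end{center}

\section{Proof of Theorem~\ref{th:mix}}\label{supp:mix}
Each application of $g$ increases $\pi$, so iterating $g$ leads from any state to $\theta^*$. Hence $\bP$ is irreducible, and $\theta^*$ is the global maximum and the only local one. The preimages of a state under $g$ are among its neighbors, so there are at most $M$ of them. For every $h\colon\Theta\to[0,\infty)$ we therefore have
\begin{equation}\label{eq:push}
\sum_{\theta\ne\theta^*}\pi(\theta)h(g(\theta))\le\frac1R\sum_{\theta\ne\theta^*}\pi(g(\theta))h(g(\theta))\le\frac MR\sum_{\eta\in\Theta}\pi(\eta)h(\eta).
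\end{equation}
Taking $h\equiv1$ gives $1-\pi(\theta^*)\le M/R$.

Now let $f\colon\Theta\to\mathbb R$. Subtracting a constant changes neither $\mathcal D(f)$ nor $\mathrm{Var}_\pi(f)$, so assume $f(\theta^*)=0$. By~\eqref{eq:mh}, $\bP(\theta,g(\theta))\ge1/M$. The pairs $\{\theta,g(\theta)\}$ are distinct, because $g$ increases $\pi$. Using~\eqref{eq:push} with $h=f^2$,
\[
\mathbb E_\pi f^2\le2\sum_{\theta\ne\theta^*}\pi(\theta)\{f(\theta)-f(g(\theta))\}^2+2\sum_{\theta\ne\theta^*}\pi(\theta)f(g(\theta))^2\le2M\,\mathcal D(f)+\tfrac12\mathbb E_\pi f^2.
\]
Thus $\mathrm{Var}_\pi(f)\le\mathbb E_\pi f^2\le4M\,\mathcal D(f)$, and~\eqref{eq:gap} gives the mixing time bound.\qed

\section{Proofs for Section~\ref{sec:graph}}

\subsection{Proof of Lemma~\ref{lm:nb}}\label{supp:nb}
For a set $T$ of two or three nodes, let $c_G(T)$ be the number of $i\in T$ with $T\setminus\{i\}\subseteq\Pa_i(G)$. It equals $1$ if $T$ is an adjacent pair, a triangle or a v-structure, and $0$ otherwise. By~\ref{G:vp}, $c_G$ and $[G]$ determine each other.

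A move from $G\in\cE$ to $G'$ changes the parent set of one node $j$, say from $S$ to $S'$. The difference $c_{G'}-c_G$ depends only on $(j,S,S')$, so this triple and $\cE$ determine $[G']$. There are $p$ choices for $j$. There are at most $2^D$ choices for $S$, a set of neighbors of $j$ in the skeleton of $\cE$. Finally, $S'$ arises by inserting at most one node and removing at most one, which gives at most $p(D+1)$ choices.\qed

\subsection{Proof of Lemma~\ref{lm:block}}\label{supp:block}
By~\eqref{eq:cross}, no $G^*_\sigma$ has an edge between blocks, so some block has at least $d^*+1$ nodes. For the converse, fix a block $C$ and a node $i\in C$. Connectedness and adjacency below refer to the covariance graph.

\medskip\noindent\textit{Claim.} If $T\ni i$ is connected and $|T|\ge2$, there is $j\in T\setminus\{i\}$ such that $\rho_{ij|T\setminus\{i,j\}}\ne0$ and $T\setminus\{j\}$ is connected.
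\medskip

Let $x$ be the column of $(\Sigma^*_{T,T})^{-1}$ indexed by $i$. For $j\ne i$, we have $x_j\ne0$ if and only if $\rho_{ij|T\setminus\{i,j\}}\ne0$. Moreover,
\begin{equation}\label{eq:row}
\sum_{l\in T}\Sigma^*_{kl}\,x_l=0\qquad\text{for }k\in T\setminus\{i\}.
\end{equation}
Since $x_i>0$, equation~\eqref{eq:row} at a neighbor of $i$ shows that $x_j\ne0$ for some $j\ne i$. Choose such a $j$ at the greatest distance from $i$ within $T$.

Suppose that $T\setminus\{j\}$ has a component $A$ not containing $i$. Every path in $T$ from $i$ to $A$ passes through $j$, so $x$ vanishes on $A$ by the choice of $j$. Take $k\in A$ adjacent to $j$. All neighbors of $k$ in $T$ lie in $A\cup\{j\}$, so~\eqref{eq:row} reduces to $\Sigma^*_{kj}x_j=0$. Both factors are nonzero, and this contradiction proves the claim.

Starting from $T=C$, use the claim to remove nodes one at a time until only $i$ is left. Let $\sigma$ list $i$, then the removed nodes in reverse order of removal, then the nodes outside $C$. If $j$ was removed from $T$, its predecessors are $T\setminus\{j\}$, so $i\to j\in G^*_\sigma$. Thus $i$ has $|C|-1$ children in $G^*_\sigma$, and $|C|\le d^*+1$.\qed

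\subsection{Proof of Lemma~\ref{lm:meek}}\label{supp:meek}
Let $\Mor_j(G)$ be the moral graph of the subgraph induced by $\An_G([j])$. A \emph{bypass} in $\Mor_j(G)$ is a walk from $j$ to $[j-1]$ that avoids $\Pa_j(H)$. By~\ref{G:moral}, condition~\eqref{eq:list} says that no $\Mor_j(G)$ has a bypass.

Call an edge $u\to v$ backward if $u>v$. If $G$ has no backward edge, then $G\subseteq H$, since an edge $k\to j$ of $G$ missing from $H$ would be a bypass. We then finish by adding the remaining edges of $H$.

Otherwise, let $y$ be the largest node with an outgoing backward edge, so that
\begin{equation}\label{eq:anc}
\An_G([j])=[j]\qquad\text{for }j\ge y.
\end{equation}
Let $w<y$ be the smallest descendant of $y$, and let $y\to z$ be the first edge of a longest directed path from $y$ to $w$. Put
\[
Q=(\Pa_y(G)\cup\Pa_z(G))\setminus\{y\},\qquad F=Q\cup\{y,z\}.
\]
All nodes of $F$ are ancestors of $w$, so $F\subseteq[y]$ by~\eqref{eq:anc}. No node of $Q$ is a descendant of $y$, by acyclicity and the maximality of the path. Form $G'$ by adding all missing edges from $Q$ to $y$ and to $z$. The new edges enter the set of descendants of $y$, which no edge leaves, so $G'$ is a DAG. The edge $y\to z$ is covered in $G'$.

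We check that $G'$ satisfies~\eqref{eq:list}. If $j<w$, neither $y$ nor $z$ lies in $\An_G([j])$, so $\Mor_j(G')=\Mor_j(G)$. If $j\ge w$, then $F\subseteq\An_G([j])$. Hence $\Mor_j(G')$ has the same nodes as $\Mor_j(G)$, and each of its new edges has both ends in $F$. A bypass in $\Mor_j(G')$ would then give one in $\Mor_j(G)$, as follows.
\begin{itemize}
\item Let $w\le j\le y$. Every node of $F\setminus\{y\}$ is adjacent to $y$ in $\Mor_j(G)$, being $z$ or a parent of $y$ or $z$. Since $y\notin\Pa_j(H)$, each new edge of the bypass can be replaced by a detour through $y$.
\item Let $j>y$. By~\eqref{eq:anc}, the first edge of the bypass is itself a bypass. It is not new, since $j\notin F$.
\end{itemize}

Now reverse $y\to z$ in $G'$. By~\ref{G:vp}, the resulting DAG still satisfies~\eqref{eq:list}. Every edge we have created starts at a node smaller than $y$, and $y$ has lost an outgoing backward edge. So when we repeat the construction, the pair consisting of $y$ and its number of outgoing backward edges decreases lexicographically. After finitely many rounds no backward edge is left.\qed

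\subsection{Proof of Theorem~\ref{th:move}}\label{supp:move}
By Lemma~\ref{lm:block}, a DAG with no edge between blocks has all degrees at most $d^*$, and so belongs to $\dags$. This applies to $G^*$. Given $\cE\ne\cE^*$, choose $H\in\cE\cap\dags$ and label the nodes in a topological ordering of $H$.

\medskip\noindent\textit{Case 1: $H$ has an edge between blocks.} Let $G=H$ and delete this edge. The degree constraints still hold, and~\eqref{eq:cross} gives (ii).

\medskip\noindent\textit{Case 2: $H$ has no such edge, and $\rho_{jk|\Pa_j(H)}\ne0$ for some $j$ and $k\in[j-1]\setminus\Pa_j(H)$.} Let $G=H$ and $G'=H\cup\{k\to j\}$, which is a DAG since $k<j$. By~\eqref{eq:cross}, $k$ and $j$ share a block. Hence $G'\in\dags$, and (i) holds.

\medskip\noindent\textit{Case 3: neither of the above.} Given $\sX_{\Pa_j(H)}$, each $\sX_j$ is uncorrelated with its other predecessors, and so is jointly independent of them by normality. By the perfect Markov property, \eqref{eq:list} holds with $G^*$ in place of $G$. Lemma~\ref{lm:meek} gives a sequence from $G^*$ to $H$, which contains an addition because $[H]\ne\cE^*$. Let the last addition lead from $G'$ to $G=G'\cup\{k\to j\}$.

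Only covered reversals follow, so $G\in\cE$. In particular $G$ has the skeleton of $H$, and both $G$ and $G'$ lie in $\dags$. Since $G$ is acyclic, $k$ is not a descendant of $j$ in $G'$, and so $\Pa_j(G')$ d-separates $j$ from $k$ in $G'$. No step of the sequence creates a d-separation, so the same holds in $G^*$. This gives (ii).\qed

\section{Proofs for Section~\ref{sec:high}}

\subsection{Proof of Lemma~\ref{lm:equiv}}\label{supp:equiv}
Equivalent DAGs $G,H$ satisfy~\eqref{eq:list} and have equally many edges. By Lemma~\ref{lm:meek}, they are therefore linked by covered reversals alone. Reversing a covered edge $k\to j$, where $k$ has parent set $S$, replaces the factor $\RSS_k(S)\RSS_j(S\cup\{k\})$ in $\prod_i\RSS_i(\Pa_i)$ by $\RSS_j(S)\RSS_k(S\cup\{j\})$. Both equal the Gram determinant of the residuals of $X_j$ and $X_k$ after projection on $X_S$.\qed

\subsection{Proof of Theorem~\ref{th:local}}\label{supp:local}
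Fix a triple $(j,k,S)$. Let $\rho=\rho_{jk|S}$ and $m=n-|S|$, and let $v_j,v_k$ be the conditional variances of $\sX_j,\sX_k$ given $\sX_S$. Condition on $X_S$ and identify the orthogonal complement of its span with $\mathbb R^m$. The projections of $X_k$ and $X_j$ on this complement can be written as
\[
\sqrt{v_k}\,\xi\qquad\text{and}\qquad\sqrt{v_j}\,\bigl(\rho\,\xi+\sqrt{1-\rho^2}\,\zeta\bigr),
\]
with $\xi,\zeta$ independent $N_m(0,I)$ vectors. As in the classical Bartlett decomposition, put
\[
U=\|\xi\|^2\sim\chi^2_m,\qquad Z=\langle\zeta,\xi\rangle/\|\xi\|\sim N(0,1),\qquad V=\|\zeta\|^2-Z^2\sim\chi^2_{m-1}.
\]
Then
\begin{equation}\label{eq:rss}
\RSS_k(S)=v_kU,\qquad\RSS_j(S\cup\{k\})=v_j(1-\rho^2)V,
\end{equation}
and $\RSS_j(S)$ exceeds $\RSS_j(S\cup\{k\})$ by $v_j(\rho\sqrt U+\sqrt{1-\rho^2}\,Z)^2$. By~\eqref{eq:score}, the increment $\Delta=\psi_j(S\cup\{k\})-\psi_j(S)$ is
\[
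\Delta=-L+\frac{\alpha n+\kappa}2\log(1+W),\qquad W=\frac{(\rho\sqrt U+\sqrt{1-\rho^2}\,Z)^2}{(1-\rho^2)V}.
\]

Let $a=4\din+6$, and let $\mathcal F$ be the event that every triple satisfies
\begin{equation}\label{eq:event}
Z^2\le a\log p\qquad\text{and}\qquad U,V\in[3n/4,\,5n/4].
\end{equation}
We use the standard bounds~\citep[Chapter~2]{wainwright}
\begin{equation}\label{eq:tails}
\bbP(Z^2>s)\le2e^{-s/2}\quad(s>0),\qquad\bbP(|\chi^2_r/r-1|>\epsilon)\le2e^{-r\epsilon^2/8}\quad(0<\epsilon<1).
\end{equation}
For large $n$, both $m$ and $m-1$ lie in $[0.9n,n]$, and we take $\epsilon=1/6$. There are at most $p^{\din+1}$ triples, since each is specified by listing $j$, $k$ and the elements of $S$, padded with copies of $j$ to length $\din+1$. As $\din\log p=o(n)$, for large $n$ we get
\[
\bbP(\mathcal F^c)\le p^{\din+1}\bigl(2p^{-2\din-3}+4e^{-n/320}\bigr)\le p^{-1}.
\]
We now work on $\mathcal F$. Note that $c_2\log p\le L\le(c_2+1)\log p$ by~\ref{H:prior}.

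\medskip\noindent\textit{Case 1: $\rho=0$.} Here $W=Z^2/V\le2a\log p/n$. Since $\log(1+W)\le W$ and $\kappa\le n$,
\[
\Delta\le-c_2\log p+(\alpha+1)a\log p\le-t\log p.
\]

\noindent\textit{Case 2: $\rho\ne0$.} Let $b=c_2\log p/(\alpha n)$, so that $20b\le\rho^2<1$ by~\ref{H:signal}. By~\eqref{eq:event} and $a\le c_2$, we have $\rho^2U\ge15bn$ and $Z^2\le bn$. Hence
\[
W\ge\frac{(\sqrt{15}-1)^2\,bn}{5n/4}\ge5b,\qquad\log(1+W)\ge\frac{5b}{1+5b}\ge4b.
\]
It follows that $\Delta\ge-(c_2+1)\log p+2\alpha nb=(c_2-1)\log p\ge t\log p$.\qed

\section{Proofs for Section~\ref{sec:main}}

\subsection{Proof of Theorem~\ref{th:main}}\label{supp:main}
Put $M=3t_0\,p^{t_0+2}\log p$ and $R=p^t$. Since $t>t_0+2$, we have $R\ge4M$ for large $n$. By~\ref{H:deg}, $2^D\le p^{t_0}$ and $D+1\le2D\le3t_0\log p$. Lemma~\ref{lm:nb} therefore gives $|\nb(\cE)|\le M$ on $\classes$.

Work on the event $\mathcal F$ of Supplement~\ref{supp:local}. For $\cE\ne\cE^*$, take $G,G'$ from Theorem~\ref{th:move} and set $g(\cE)=[G']$, a neighbor of $\cE$ in $\classes$. Both DAGs have in-degrees at most $\din$, so the smaller of the two parent sets of $j$ has fewer than $\din$ elements. Theorem~\ref{th:local} gives $\psi(G')-\psi(G)\ge t\log p$, that is, $\pi_n(g(\cE))\ge R\,\pi_n(\cE)$. Thus Condition~\ref{cond} holds with $\theta^*=\cE^*$, and Theorem~\ref{th:mix} gives (i)--(iii).

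Omitting swaps, or omitting neighbors outside $\classes$, preserves symmetry, shrinks the neighborhoods and retains each $g(\cE)$. So Condition~\ref{cond} holds for these variants too.\qed

\subsection{Proof of Corollary~\ref{cor:pimin}}\label{supp:pimin}
The factors $v_k$ and $v_j(1-\rho^2)$ in~\eqref{eq:rss} are conditional variances, so they lie between the extreme eigenvalues of $\Sigma^*$. On $\mathcal F$ it follows that
\[
\tfrac34n\,\lambda_{\min}(\Sigma^*)\le\RSS_j(S)\le\tfrac54n\,\lambda_{\max}(\Sigma^*)\qquad\text{whenever }j\notin S,\ |S|\le\din.
\]
The ratio of any two such sums of squares is thus at most $2K$. Every $G\in\dags$ has at most $p\,\din$ edges, and $L\ge0$. So~\eqref{eq:score} gives
\[
\psi(G^*)-\psi(G)\le p\,\din L+\frac{p(\alpha n+\kappa)}2\log(2K),
\]
which is the stated bound.\qed

\end{document}
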